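\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,booktabs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathsf h}
\newcommand{\oo}{\mathfrak o}
\newcommand{\rr}{\mathbf r}
\newcommand{\mm}{\mathbf m}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\To}[1]{\xrightarrow{#1}}

\title[Langlands duality from $q$-characters]{Denominators and Langlands duality for
exceptional quantum affine algebras: A proof from $q$-characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

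\begin{document}

\begin{abstract}
We give a short proof, free of computer calculation, of the theorems of Oh and Scrimshaw
on exceptional quantum affine algebras. We first show that the pole order of the normalized
$R$-matrix between a simple module and a real simple module is already attained by a
diagonal entry, and so can be read from a $q$-character. From this we deduce the denominator
formulas in all exceptional types, the bijections on simple modules given by the generalized
Schur--Weyl duality functors, and the isomorphisms among the Grothendieck rings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $U_q'(\g)$ be a quantum affine algebra and $\mathcal C_\g$ its category of finite
dimensional integrable modules. Much of the monoidal structure of $\mathcal C_\g$ is recorded
in the denominators $d_{i,j}(z)$ of the normalized $R$-matrices between fundamental modules.
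Their zeros decide when a tensor product of fundamental modules is cyclic \cite{AK97,Kas02}.
The orders of the zeros determine the quiver Hecke algebra in the generalized Schur--Weyl
duality of Kang, Kashiwara and Kim \cite{KKK18}.

In simply-laced types, Hernandez and Leclerc \cite{HL15} attached to a Dynkin quiver a
subcategory of $\mathcal C_\g$ that categorifies half of a finite type quantum group.
Schur--Weyl functors onto this category and its analogues $\mathscr C_\cQ$ were constructed
for the classical types in \cite{KKK15,KKKO16,KO19}. Oh and Scrimshaw \cite{OS19} treated
the remaining types $E_{6,7,8}^{(1)}$, $F_4^{(1)}$, $G_2^{(1)}$, $E_6^{(2)}$ and $D_4^{(3)}$.
Their main results are the following.
\begin{enumerate}
\item There are explicit formulas for all $d_{i,j}(z)$, multiplicities included
(Theorems \ref{thm:untwisted} and \ref{thm:twisted} below).
\item For every adapted, twisted adapted or triply twisted adapted class $[\cQ]$, there is an
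exact Schur--Weyl functor to $\mathscr C_\cQ$. It sends cuspidal modules to fundamental
modules and is bijective on simple modules. Hence $\mathscr C_\cQ$ categorifies the upper
global basis and a dual PBW basis (Theorem \ref{thm:main}).
\item The Grothendieck rings attached to $E_6^{(1)},E_6^{(2)},F_4^{(1)}$ are isomorphic by
maps that preserve simple classes, and so are those attached to
$D_4^{(1)},D_4^{(2)},D_4^{(3)},C_3^{(1)},G_2^{(1)}$ (Corollary \ref{cor:rings}).
\end{enumerate}
The last statement is a form of the Langlands duality proposed in \cite{FH11}. The proof in
\cite{OS19} builds small modules explicitly and finds their $R$-matrices by computer. It
reaches the other denominators by fusion, follows the functors root by root, and then uses
the functors to settle the multiplicities left open.

Several parts have since been approached in other ways. In types $ADE$, Fujita obtained (1)
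and (2) from the geometry of graded quiver varieties \cite{Fuj20,Fuj22}. Fujita and Oh
\cite{FO21} unified the combinatorics. The general treatments of the functors in
\cite{Nao21,KKOP24a} take the exceptional cases from \cite{OS19}. The work closest to ours is
that of Cao, Fujita and Murakami \cite{CFM26}. They express the pole order between two simple
modules, one of which is a cluster monomial, as a tropical evaluation of a $q$-character.
Their proof uses the monoidal categorification theorem of \cite{KKOP24b}, which in turn is
built on the Schur--Weyl functors.

In this paper, we prove that tropical formula directly, for every real simple module $L$
(Theorem \ref{thm:pole}), and derive (1)--(3) from it. The block of the $R$-matrix
$X\otimes L\to L\otimes X$ on the highest weight line of $L$ is a triangular operator on $X$,
whose diagonal was computed by Frenkel and Mukhin \cite{FM01}. The difficulty is that the
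leading term $T_0$ of this block at a pole might be nilpotent. We observe that such a block
never vanishes, and that the block for the simple module $L^{\otimes n}$ is $T_0^n$. So $T_0$
is not nilpotent, and the diagonal sees the full order of the pole.

After this step the argument concerns only monomials. It uses no explicit modules, fusion,
geometry or cluster algebras. The twisted denominators follow from the untwisted ones in a few
lines. The work specific to $F_4$ and $G_2$ takes about a page, and (2) and (3) are proved for
all types at once. We use no result of \cite{OS19}. Besides the diagonal entries from
\cite{FM01}, we borrow extremal monomials from Chari \cite{Cha02}, a nonvanishing argument for
composites from \cite{KKKO15}, and the passage from cuspidal to simple modules from
\cite{KKK15,KKKO16}. The lemmas of Section \ref{sec:AR} have counterparts in \cite{HL15,FO21}.

Dorey's rule, which \cite{OS19} deduces from (2), is recovered in Corollary \ref{cor:dorey}
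with one amendment. In types $F_4^{(1)}$ and $G_2^{(1)}$ it is asserted there that every Dorey
morphism comes from a \emph{minimal} pair of roots. We prove that it comes from a pair of
roots, and Remark \ref{rem:G2} shows that minimality can fail.

Section \ref{sec:AR} contains the combinatorics of folded Auslander--Reiten quivers. In Section
\ref{sec:qaa} we prove the pole order formula, and in Section \ref{sec:den} we compute the
denominators. Section \ref{sec:KLR} recalls what we need about quiver Hecke algebras, and
Section \ref{sec:app} proves the categorical statements.

\section{Folded Auslander--Reiten quivers and monomials}\label{sec:AR}

In this section, we translate the coordinates on folded Auslander--Reiten (AR) quivers into
identities between monomials.

\subsection{Monomials}
Let $\g_0$ be a simple Lie algebra with nodes $I$, Cartan matrix $(a_{ij})$ and minimal
symmetrizer $(d_i)$. Put $\h=h^\vee\max_i d_i$, and let $i\mapsto i^*$ be the involution
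induced by the longest Weyl group element. In $F_4$ the long nodes are $1,2$ and $\h=18$. In
$G_2$ the long node is $1$ and $\h=12$. For variables $Y_{i,p}$ $(i\in I,\ p\in\Z)$, set
\[
A_{i,p}=Y_{i,p-d_i}Y_{i,p+d_i}\prod_{j\ne i}\ \prod_{n=1}^{-a_{ji}}Y_{j,p+a_{ji}+2n-1}^{-1}.
\]
A monomial is \emph{dominant} if it has no negative exponent. Every variable $Y_{j,t}$ in the
double product has $|t-p|<d_i$. Hence, in a finite product $\prod A_{k,t}^{v_{k,t}}$,
\begin{equation}\label{eq:extreme}
\text{if $t+d_k$ is maximal subject to $v_{k,t}\neq0$, then $Y_{k,t+d_k}$ has exponent $v_{k,t}$,}
\end{equation}
and likewise for $Y_{k,t-d_k}$ when $t-d_k$ is minimal. In particular the $A_{k,t}$ are
multiplicatively independent.

\subsection{Coordinates}
Let $\Delta$ be the simply-laced diagram that folds to the diagram of $\g_0$, with folding map
$\imath\mapsto\bar\imath$. Thus $\Delta=E_6,D_4,D_4$ for $\g_0=F_4,G_2,C_3$, and nothing is
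folded when $\g_0$ is simply-laced. Let $\mathsf g$ be the Lie algebra of $\Delta$ and $N$ its
number of positive roots. Roots of $\mathsf g$ have square length $2$.

Fix an adapted, twisted adapted or triply twisted adapted class $[\cQ]$, according as the
folding has order $1$, $2$ or $3$. Take a reduced word $(\imath_1,\dots,\imath_N)$ in $[\cQ]$,
and let $(\imath_k,p_k)$ be the coordinate of its $k$-th root in the AR quiver, scaled so that
the shortest arrows have length $1$. Extend to all $k\in\Z$ by
$(\imath_{k+N},p_{k+N})=(\imath_k^*,p_k-\h)$. Let $k^+$ and $k^-$ be the next and previous
positions of the letter $\imath_k$. With $i=\bar\imath_k$, put
\[
Y_k=Y_{i,p_k},\qquad A_k=A_{i,p_k-d_i}.
\]
All we need about these classes is the following description of the repetition quiver, which
is pure Weyl group combinatorics.

\begin{proposition}[{\cite{OSu19}, \cite[\S3]{FO21}}]\label{prop:Q}
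\hfill
\begin{enumerate}
\item The pairs $(\bar\imath_k,p_k)$ list without repetition a set of the form
$\{(i,p)\mid p\equiv\epsilon_i \bmod 2\}$, and $p_{k^+}=p_k-2d_{\bar\imath_k}$.
\item $A_k=Y_kY_{k^+}\prod_{k<t<k^+,\ \imath_t\sim\imath_k}Y_t^{-1}$, where $\sim$ denotes
adjacency in $\Delta$.
\item Any $N$ consecutive terms of the sequence again come from such a class.
\end{enumerate}
\end{proposition}

An $A_{i,p}$ that is not one of the $A_k$ involves none of the $Y_k$, by parity. Define Weyl
group elements by $\mathsf w_0=1$ and $\mathsf w_k=\mathsf w_{k-1}s_{\imath_k}$, and put
$\beta_k=\mathsf w_{k-1}\alpha_{\imath_k}$. Then $\beta_1,\dots,\beta_N$ are the positive roots
of $\mathsf g$, and $\beta_{k+N}=-\beta_k$.

\begin{lemma}\label{lem:roots}
If $\prod_tY_t^{u_t}=\prod_tA_t^{v_t}$, then $\sum_tu_t\beta_t=0$. If this monomial is
$Y_{l-N}Y_l$, then $v_k-v_{k^-}=-(\beta_k,\beta_l)$ for $l-N<k<l$.
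\end{lemma}

\begin{proof}
Induction on $k$ gives, for $t\le k<t^+$,
\[
\beta_t-\sum_{t<t'\le k,\ \imath_{t'}\sim\imath_t}\beta_{t'}=-\mathsf w_k\alpha_{\imath_t}.
\]
For $k=t^+-1$ the right side is $-\beta_{t^+}$. So the map $Y_t\mapsto\beta_t$ kills each
$A_t$, which is the first claim. It also follows that
\[
\sum_{t\le k}u_t\beta_t=-\mathsf w_k\sum_{t\le k<t^+}v_t\alpha_{\imath_t}.
\]
For $Y_{l-N}Y_l$ and $l-N\le k<l$, this reads
$\mathsf w_k^{-1}\beta_l=\sum_{t\le k<t^+}v_t\alpha_{\imath_t}$. In passing from $k-1$ to $k$,
the left side changes by $-(\beta_k,\beta_l)\alpha_{\imath_k}$ and the right side by
$(v_k-v_{k^-})\alpha_{\imath_k}$.
\end{proof}

\begin{lemma}\label{lem:support}
Let $k<l$ and $n\ge1$. Suppose that $M=Y_k^nY_l\prod_tA_t^{-v_t}$ is dominant, where the
$v_t\geq0$ are not all zero. Then $v_k\ge1$, and
\[
M=Y_k^{n-v_k}\prod_{k<t<l}Y_t^{u_t}\quad\text{with}\quad
\sum_{k<t<l}u_t\beta_t=v_k\beta_k+\beta_l .
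\]
\end{lemma}

\begin{proof}
Among the $t$ with $v_t>0$, take the least $t$ and the greatest $t^+$. By Proposition
\ref{prop:Q}(2), the variables with these two indices have negative exponents in
$\prod A_t^{-v_t}$, and all other variables that occur lie between them. So the two indices
are $k$ and $l$, and $Y_l$ cancels in $M$. Now apply Lemma \ref{lem:roots}.
\end{proof}

\section{Quantum affine algebras}\label{sec:qaa}

In this section, we recall $q$-characters and $R$-matrices and prove the pole order formula.
Here $\g$ is any affine type other than $A_{2n}^{(2)}$, and the base field is the algebraic
closure of $\mathbb C(q)$.

\subsection{Drinfeld generators and $q$-characters}
Write $U=U_q'(\g)$, with coproduct $E_i\mapsto E_i\otimes1+K_i\otimes E_i$ and
$F_i\mapsto F_i\otimes K_i^{-1}+1\otimes F_i$. (The coproduct of \cite{Kas02,OS19} becomes this
one after multiplying the generators by $K_i^{\pm1}$.) We take $q_i=q$ at the short nodes. The
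algebra $U=\bigoplus U_\beta$ is graded by the finite root lattice.

For a node $i\ne0$, let $e_i$ be the order of the twist if $\g$ is twisted and $i$ is long, and
$e_i=1$ otherwise. Let $x^\pm_{i,n}$ and $h_{i,n}$ be the Drinfeld generators attached to
$\pm\alpha_i+ne_i\delta$ and $ne_i\delta$. We use two structural results of Damiani
(\cite{Dam98}, and \cite[\S7]{Dam00} for twisted types).
\begin{enumerate}
\item[(D1)] The coproduct of $x_{i,n}^+$ lies in
$x_{i,n}^+\otimes1+\sum_{\beta\ge0}U_{-\beta}\otimes U_{\alpha_i+\beta}$. The term with
$\beta=0$ is $K_i\otimes x_{i,0}^+$ for $n=0$, and $K_i^{-1}\otimes x^+_{i,-1}$ for $n=-1$.
\item[(D2)] The universal $R$-matrix factors as $\cR^+\cR^0\cR^-\mathcal K$. The terms of
$\cR^\pm-1$ lie in $U_{\pm\beta}\otimes U_{\mp\beta}$ with $\beta>0$. The factor $\cR^0$ is
the exponential of a linear combination of the $h_{i,n}\otimes h_{j,n'}$, and $\mathcal K$ acts
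by $q$ to a bilinear function of the two weights.
\end{enumerate}

The $q$-character $\chi_q(X)$ records the generalized eigenvalues of the $K_i$ and $h_{i,n}$
on $X$ as monomials in variables $Y_{i,a}$ \cite{FR99,Her10}. It is additive on exact
sequences and multiplicative on tensor products. Simple modules $X=L(m_X)$ are indexed by
their highest monomials, which are the dominant ones. Every monomial of $\chi_q(X)$ has a
unique expression \cite{FM01,Her10}
\[
m=m_X\prod_{j,c}A_{j,c}^{-v_{j,c}(m)},\qquad v_{j,c}(m)\ge0 .
\]
The spectral shift $X\mapsto X_z$ replaces $Y_{i,a}$ by $Y_{i,az^{e_i}}$.

\begin{remark}\label{rem:norm}
We label the fundamental modules as $L(Y_{i,a})$. The labels $V(\varpi_i)_a$ of \cite{OS19}
differ from these by a common rescaling and by a root of unity depending on $i$; see
\cite[\S3.3]{Nao21}. This accounts for the signs in the formulas of \cite{OS19}. Our $q$ is
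the $q_s$ of that paper.
\end{remark}

\subsection{$R$-matrices}
For simple $X$ and $L$, let $R_{X,L}(z)\colon X\otimes L_z\to L_z\otimes X$ be the rational
intertwiner normalized on the highest weight vectors, and let $d_{X,L}(z)$ be its
denominator. Let $\oo(X,L)$ be its pole order at $z=1$, and put
\[
\rr_{X,L}=\bigl((z-1)^{\oo(X,L)}R_{X,L}(z)\bigr)\big|_{z=1}\ne0 .
\]
This map kills the highest weight line exactly when $\oo(X,L)>0$. We call $L$ \emph{real} if
all its tensor powers are simple. The following facts are standard.
\begin{enumerate}
\item[(R1)] \cite{Kas02} Fundamental modules are real. Let $M_1,\dots,M_n$ be fundamental with
$\oo(M_a,M_b)=0$ for $a<b$. Then the highest weight line generates
$M_1\otimes\dots\otimes M_n$, and it lies in every nonzero submodule of
$M_n\otimes\dots\otimes M_1$.
\item[(R2)] \cite{KKKO15,KKOP20} If $X$ or $L$ is real, then $\rr_{X,L}$ spans
$\operatorname{Hom}(X\otimes L,L\otimes X)$. Its image is simple and is the head of
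$X\otimes L$.
\end{enumerate}

\subsection{The pole order formula}
Let $L$ be simple with highest weight vector $w$. Let $\xi\in L^*$ be $1$ on $w$ and $0$ on the
other weight spaces. The \emph{corner} of a linear map $f\colon X\otimes L\to L\otimes X$ is
the endomorphism $y\mapsto(\xi\otimes1)f(y\otimes w)$ of $X$. The next lemma is due to
Frenkel and Mukhin \cite{FM01} in untwisted types. We include a proof that covers twisted types.

\begin{lemma}\label{lem:diag}
Let $X$ be simple and $m_L=\prod Y_{j,b}^{u_{j,b}}$. In a basis of $X$ independent of $z$, the
corner $T(z)$ of $R_{X,L}(z)$ is triangular. Its diagonal entries are
\[
\prod_{j,b,c}\left(q_j\,\frac{bz^{e_j}-cq_j^{-1}}{bz^{e_j}-cq_j}\right)^{u_{j,b}\,v_{j,c}(m)},
\]
where $m$ runs over the monomials of $\chi_q(X)$.
\end{lemma}

\begin{proof}
In (D2), $\cR^-$ is the identity on $X\otimes w$, and $\xi$ kills the contribution of
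$\cR^+-1$. So $T(z)$ is a scalar times the action of $\cR^0\mathcal K$ on $X\otimes w$.
Triangularize the $K_i$ and $h_{i,n}$ on $X$. After normalization, the entry at $m$ is a
function of $(m/m_X,m_L)$ that is multiplicative in each argument. It remains to find its value
$\theta$ at $(A_{k,c}^{-1},Y_{j,b})$, and we may absorb $z^{e_j}$ into $b$.

Take $L=L(Y_{j,b})$ and $X=L(Y_{k,a})$ with $c=aq_k$, and let $y$ be a highest weight vector of
$X$. The vector $y'=x_{k,0}^-y$ spans its weight space and has monomial $Y_{k,a}A_{k,c}^{-1}$.
Moreover $x_{k,n}^+y'=(aq_k)^ny$. Put $w'=x_{k,0}^-w$, which is zero unless $k=j$. Then
\[
R_{X,L}(y'\otimes w)=\theta\,w\otimes y'+\theta'\,w'\otimes y .
\]
If $k\ne j$, applying $x^+_{k,0}$ gives $\theta=1$. If $k=j$, we apply $x^+_{j,0}$ and
$x^+_{j,-1}$ and use (D1) to get
\[
1=q_j\theta+\theta',\qquad a^{-1}=q_j^{-1}a^{-1}\theta+b^{-1}\theta'.
\]
Hence $\theta=q_j(b-a)/(b-aq_j^2)$, as required.
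\end{proof}

\begin{lemma}\label{lem:corner}
If $L$ is simple, then every nonzero homomorphism $f\colon X\otimes L\to L\otimes X$ has a
nonzero corner.
\end{lemma}

\begin{proof}
The vectors $u\in L$ such that $X\otimes u$ lies in a given submodule of $X\otimes L$ form a
submodule of $L$. So $X\otimes w$ generates $X\otimes L$, and $S=f(X\otimes w)$ is nonzero. By
(D1), $X\otimes w$ is stable under all $x^+_{i,n}$, and hence so is $S$. A nonzero vector
$s\in S$ of maximal weight is therefore killed by all $x_{i,n}^+$.

Write $s=\sum_\mu s_\mu$ with $s_\mu\in L_\mu\otimes X$, and take $\mu$ maximal with
$s_\mu\neq0$. By (D1), the component of $x_{i,n}^+s$ in $L_{\mu+\alpha_i}\otimes X$ is
$(x_{i,n}^+\otimes1)s_\mu$. This vanishes for all $i$ and $n$, so $\mu$ is the highest weight
of $L$. Thus $(\xi\otimes1)s\ne0$.
\end{proof}

\begin{theorem}\label{thm:pole}
Let $X$ be simple, and let $L$ be real with $m_L=\prod Y_{j,b}^{u_{j,b}}$. Then
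\[
\oo(X,L)=\max_{m\in\chi_q(X)}\ \sum_{j,b}u_{j,b}\bigl(v_{j,bq_j^{-1}}(m)-v_{j,bq_j}(m)\bigr).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:diag}, the sum is the pole order at $z=1$ of the diagonal entry of $T(z)$ at
$m$. Let $\rr=\rr_{X,L}$ and let $T_0$ be its corner, which is the value of
$(z-1)^{\oo(X,L)}T(z)$ at $z=1$. Every diagonal entry has pole order at most $\oo(X,L)$.
Equality holds for some entry if and only if $T_0$ is not nilpotent.

Let $\rr_n\colon X\otimes L^{\otimes n}\to L^{\otimes n}\otimes X$ be the composite of $n$
copies of $\rr$. Its matrix coefficients are the products of $n$ operators of the form
$y\mapsto(\eta\otimes1)\rr(y\otimes u)$, with $u\in L$ and $\eta\in L^*$. In particular its
corner is $T_0^n$. The images of these operators span the image of the homomorphism
$L^*\otimes X\otimes L\to X$ adjoint to $\rr$. This image is all of $X$, since $X$ is simple.
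So the images of the $n$-fold products also span $X$, and $\rr_n\neq0$. As $L^{\otimes n}$ is
simple, Lemma \ref{lem:corner} gives $T_0^n\ne0$ for every $n$.
\end{proof}

\section{Denominator formulas}\label{sec:den}

In this section, we evaluate the maximum in Theorem \ref{thm:pole} for fundamental modules.
Until \S\ref{ssec:twisted}, $\g$ is the untwisted affinization of $\g_0$. We write $Y_{i,p}$
and $A_{i,p}$ for the variables with parameter $q^p$, in agreement with Section \ref{sec:AR}.
Put $V_{i,p}=L(Y_{i,p})$ and $d_{i,j}=d_{V_{i,0},V_{j,0}}$. It is known that $d_{i,j}=d_{j,i}$
\cite{AK97}.

\subsection{Monomials of fundamental modules}
We use two properties of $\chi_q(V_{i,0})$ from \cite[\S\S3,\,4,\,6]{FM01}.
\begin{enumerate}
\item[(Q1)] Only the $A_{k,t}$ with $t\in\Z$ occur, and $\chi_q(V_{i,0})$ is invariant under
$Y_{k,t}\mapsto Y_{k^*,\h-t}^{-1}$.
\item[(Q2)] Fix $k$ and put $d=d_k$. Then $\chi_q(V_{i,0})$ is a sum of
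$\widehat{\mathfrak{sl}}_2$-characters
\[
M\prod\bigl(1+A_{k,b+d}^{-1}+A_{k,b+d}^{-1}A_{k,b-d}^{-1}+\dots
+A_{k,b+d}^{-1}A_{k,b-d}^{-1}\cdots A_{k,a+d}^{-1}\bigr).
\]
The product runs over a factorization of the $Y_{k,*}$-part of $M$ into strings
$Y_{k,a}Y_{k,a+2d}\cdots Y_{k,b}$.
\end{enumerate}
By (Q1), the monomial $Y_{i^*,\h}^{-1}$ occurs. So there are integers $c_{ik}(t)\geq 0$ with
\begin{equation}\label{eq:c}
Y_{i,0}Y_{i^*,\h}=\prod_{k,t}A_{k,t}^{c_{ik}(t)}.
\end{equation}
By \eqref{eq:extreme} they vanish unless $d_k\le t\le\h-d_k$, and they are found by comparing
exponents in order of increasing $t$. They are the initial coefficients of the inverse quantum
Cartan matrix. The symmetry in (Q1) replaces $v_{k,t}$ by $c_{ik}(t)-v_{k^*,\h-t}$. Therefore
\begin{equation}\label{eq:bound}
0\le v_{k,t}(m)\le c_{ik}(t),\qquad c_{ik}(t)=c_{ik^*}(\h-t).
\end{equation}

By Theorem \ref{thm:pole}, all zeros of $d_{i,j}(z)$ lie in $q^\Z$, and the order at $q^s$ is
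\begin{equation}\label{eq:max}
\oo_{ij}(s)=\max_{m\in\chi_q(V_{i,0})}\phi_s(m)\le c_{ij}(s-d_j),\qquad
\phi_s=v_{j,s-d_j}-v_{j,s+d_j}.
\end{equation}
Call a monomial \emph{extremal} if its weight is in the Weyl group orbit of $\varpi_i$.

\begin{lemma}\label{lem:moves}
Let $m=\prod Y_{k,t}^{u_{k,t}}$ be a monomial of $\chi_q(V_{i,0})$.
\begin{enumerate}
\item If $u_{k,t}<0$, then $mA_{k,t-d_k}A_{k,t-3d_k}\cdots A_{k,t-(2n-1)d_k}$ occurs in
$\chi_q(V_{i,0})$ for some $n\ge1$.
\item If $m$ is extremal and $u_{k,t}\ge0$ for all $t$, then
$T_km=m\prod_tA_{k,t+d_k}^{-u_{k,t}}$ is an extremal monomial of $\chi_q(V_{i,0})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m$ as a term of one of the characters in (Q2). In (1), some string contributes a factor
$A_{k,b+d}^{-1}A_{k,b-d}^{-1}\cdots$ that contains $A_{k,t-d}^{-1}$. Delete $A_{k,t-d}^{-1}$
and everything after it. In (2), $\operatorname{wt}(m)+\alpha_k$ is longer than $\varpi_i$ and
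so is not a weight. Hence $m=M$, and $T_km$ is the last term of the character. Its weight is
$s_k\operatorname{wt}(m)$.
\end{proof}

\begin{lemma}\label{lem:dominant}
Suppose that $n=\oo_{ij}(s)>0$. Then $\chi_q(V_{i,0})$ contains a monomial $m$ such that
$Y_{j,s}^nm$ is dominant, $v_{j,s-d_j}(m)=n$, and $v_{k,t}(m)=0$ whenever $t+d_k>s$.
\end{lemma}

\begin{proof}
Among the monomials with $\phi_s(m)=n$, choose one with $\sum v_{k,t}$ minimal. The move in
Lemma \ref{lem:moves}(1) can lower $\phi_s$ only by deleting $A_{j,s-d_j}^{-1}$ without
$A_{j,s+d_j}^{-1}$, and this forces $(k,t)=(j,s)$. So $Y_{j,s}$ is the only variable that can
have a negative exponent in $m$. Take $v_{k,t}>0$ with $t+d_k$ maximal. Since $t+d_k>0$,
\eqref{eq:extreme} shows that $Y_{k,t+d_k}$ has exponent $-v_{k,t}$ in $m$. Hence
$(k,t+d_k)=(j,s)$. It follows that $v_{j,s+d_j}=0$ and $v_{j,s-d_j}=n$.
\end{proof}

\subsection{Untwisted types}

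\begin{theorem}\label{thm:untwisted}
Let $\g_0$ be simply-laced, or of type $F_4$ or $G_2$ with $j\le i$. Then
\[
d_{i,j}(z)=\prod_t\,(z-q^{t+d_j})^{c_{ij}(t)},
\]
except that one factor $z-q^s$ must be removed in each of the following cases:
\[
G_2\colon\ (i,j,s)=(2,2,6);\qquad
F_4\colon\ (i,j,s)=(4,3,9),\ (3,3,4),\ (3,3,8),\ (3,3,10),\ (3,3,14).
\]
\end{theorem}

In simply-laced types, \eqref{eq:c} is the recursion
\[
c_{ij}(0)=0,\qquad c_{ij}(1)=\delta_{ij},\qquad
c_{ij}(t+1)=\sum_{k\sim j}c_{ik}(t)-c_{ij}(t-1)\quad(0<t<\h).
\]
The theorem then gives the type $E$ formulas of \cite{OS19} in the closed form of \cite{Fuj22}.
For $F_4$ and $G_2$, the solution of \eqref{eq:c} for $t\le\h/2$ is shown below, where $t^n$
means $c_{ij}(t)=n$. The other half is given by \eqref{eq:bound}.
\[
\begin{array}{c|llll}
F_4&j=1&j=2&j=3&j=4\\\hline
i=1&2,8&4,6,8&4,6^2,8&5,7\\
i=2&4,6,8&2,4,6^2,8^2&2,4^2,6^2,8^3&3,5,7,9^2\\
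i=3&5,7&3,5,7,9^2&1,3,5,7^2,9^2&2,6,8\\
i=4&6&4,8&2,6,8&1,7
\end{array}
\qquad
\begin{array}{c|ll}
G_2&j=1&j=2\\\hline
i=1&3,5&2,4,6^2\\
i=2&4&1,5
\end{array}
\]
So the theorem says that the zeros $q^s$ have the following exponents $s$, with multiplicities.
These are the lists of \cite{OS19}.
\[
\begin{array}{lll}
F_4\colon& d_{1,1}\colon 4,10,12,18 & d_{2,1}\colon 6,8,10,12,14,16\\
& d_{2,2}\colon 4,6,8^2,10^2,12^2,14^2,16,18 & d_{3,1}\colon 7,9,13,15\\
& d_{3,2}\colon 5,7,9,11^2,13,15,17 & d_{3,3}\colon 2,6,8,10,12^2,16,18\\
& d_{4,1}\colon 8,14 & d_{4,2}\colon 6,10,12,16\\
& d_{4,3}\colon 3,7,11,13,17 & d_{4,4}\colon 2,8,12,18\\[3pt]
G_2\colon& d_{1,1}\colon 6,8,10,12\qquad d_{2,1}\colon 7,11 & d_{2,2}\colon 2,8,12
\end{array}
\]

\begin{proof}[Proof in simply-laced types]
By \eqref{eq:max}, it suffices to find monomials that attain the bound. For $0\le t<\h$, put
\[
m_t=Y_{i,0}\prod_{k}\prod_{t'\le t}A_{k,t'}^{-c_{ik}(t')}
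=\prod_kY_{k,t}^{c_{ik}(t+1)}\,Y_{k,t+1}^{-c_{ik}(t)},
\]
where the second equality is the recursion. By parity, the nodes $k$ with $c_{ik}(t+1)>0$ are
pairwise nonadjacent and have $c_{ik}(t)=0$. Applying $T_k$ for these nodes turns $m_t$ into
$m_{t+1}$. So all $m_t$ occur in $\chi_q(V_{i,0})$, by Lemma \ref{lem:moves}(2). Finally,
$\phi_s(m_{s-1})=c_{ij}(s-1)$.
\end{proof}

\begin{proof}[Proof in types $F_4$ and $G_2$]
Here $k^*=k$. If $m\mapsto m^\dagger$ is the symmetry in (Q1), then
\[
\phi_s(m^\dagger)=c_{ij}(s-d_j)-c_{ij}(\h-s-d_j)+\phi_{\h-s}(m).
\]
So the defect $c_{ij}(s-d_j)-\oo_{ij}(s)$ is invariant under $s\mapsto\h-s$. The same is true
of the list of exceptions, and we may assume $s\le\h/2$.

\emph{Lower bounds.} The monomial $T_iY_{i,0}$ gives $\oo_{ii}(2d_i)\ge1$. In this range
nothing more is needed for $G_2$, or for $F_4$ with $i=1$. For the other nodes of $F_4$ we apply
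Lemma \ref{lem:moves}(2) repeatedly. Write $k_t$ for $Y_{k,t}$. An arrow labeled
$k\colon t,t',\dots$ is the move $T_k$, which divides by $A_{k,t}A_{k,t'}\cdots$.
\begin{align*}
4_0&\To{4:1}3_14_2^{-1}\To{3:2}2_23_3^{-1}\To{2:4}1_42_6^{-1}3_5\To{1:6}1_8^{-1}3_5
 \To{3:6}1_8^{-1}2_63_7^{-1}4_6\To{4:7}\cdots\\[4pt]
3_0&\To{3:1}2_13_2^{-1}4_1\To{4:2}2_14_3^{-1}\To{2:3}1_32_5^{-1}3_23_44_3^{-1}
 \To{1:5}1_7^{-1}3_23_44_3^{-1}\\
&\To{3:3,5}1_7^{-1}2_32_53_4^{-1}3_6^{-1}4_5\To{2:5,7}1_52_7^{-1}2_9^{-1}3_63_84_5
 \To{1:7}1_9^{-1}2_9^{-1}3_63_84_5\\
&\To{4:6}1_9^{-1}2_9^{-1}3_6^23_84_7^{-1}\To{3:7,7,9}\cdots\\[4pt]
2_0&\To{2:2}1_22_4^{-1}3_13_3\To{1:4}1_6^{-1}3_13_3
 \To{3:2,4}1_6^{-1}2_22_43_3^{-1}3_5^{-1}4_24_4\To{4:3,5}1_6^{-1}2_22_44_4^{-1}4_6^{-1}\\
&\To{2:4,6}1_42_6^{-1}2_8^{-1}3_33_5^23_74_4^{-1}4_6^{-1}
 \To{1:6}1_8^{-1}2_8^{-1}3_33_5^23_74_4^{-1}4_6^{-1}\\
&\To{3:4,6,6,8}1_8^{-1}2_42_6^23_5^{-1}3_7^{-2}3_9^{-1}4_64_8\To{2:6,8,8}\cdots
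\end{align*}
For $j\le i$ and $s\le9$, each nonzero value claimed for $\oo_{ij}(s)$ equals $\phi_s$ of the
monomial just after the last arrow that involves $A_{j,s-d_j}$. This is read from the labels.

\emph{Upper bounds.} By \eqref{eq:max}, only the exceptions remain. Suppose $\oo_{ij}(s)>0$,
and take $m$ as in Lemma \ref{lem:dominant}. In type $F_4$ we have $j=3$ and
$(i,s)=(4,9),(3,4)$ or $(3,8)$. The exponents of $Y_{3,s-2}$ and $Y_{4,s-3}$ in $m$ are
nonnegative, and their sum is
\[
v_{2,s-1}+v_{2,s-3}-v_{3,s-1}-v_{4,s-4}.
\]
Since $v_{2,s-1}=0$, we get $\oo_{i3}(s)=v_{3,s-1}\le c_{i2}(s-3)$. In the three cases this
bound is $0$, $0$ and $1$, as claimed. In type $G_2$ with $(i,j,s)=(2,2,6)$, no $A_{1,t}$
occurs in $m$, because $c_{21}(t)=0$ for $t\le3$. The exponent of $Y_{2,4}$ is then
$-v_{2,3}-v_{2,5}<0$, a contradiction.
\end{proof}

\subsection{Twisted types}\label{ssec:twisted}
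Let $\g_0$ be of type $E_6$ or $D_4$, let $\tau$ be a diagram automorphism of order $\nu>1$,
and let $\omega$ be a primitive $\nu$-th root of unity. The nonzero nodes of the twisted algebra
are representatives $i$ of the $\tau$-orbits. The folding homomorphism
\[
\pi(Y_{\tau^ni,a})=Y_{i,(\omega^na)^{e_i}}
\]
acts on the $A$'s by the same rule. It sends the $q$-character of each fundamental module
$L(Y)$ to that of $L(\pi Y)$ \cite[Theorem 4.15]{Her10}. For any node $i$ of $\g_0$, put
$V^{(\nu)}_{i,p}=L(\pi Y_{i,q^p})$.

\begin{theorem}\label{thm:twisted}
We have $\oo(V^{(\nu)}_{i,p},V^{(\nu)}_{j,s})=\oo(V_{i,p},V_{j,s})$. Up to a scalar,
\[
d_{V^{(\nu)}_{i,0},V^{(\nu)}_{j,0}}(z)=\prod_{n=0}^{\nu-1}d_{i,\tau^nj}(\omega^{-n}z).
\]
\end{theorem}

\begin{proof}
The map $\pi$ is injective on monomials with parameters in $q^\Z$. So Theorem \ref{thm:pole}
gives the same maximum for both sides of the first equality. It also shows that there is no pole
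outside $\omega^\Z q^\Z$. The shift of $V^{(\nu)}_{j,0}$ by $z=\omega^nq^s$ is
$V^{(\nu)}_{\tau^nj,s}$, which gives the second equality.
\end{proof}

\begin{example}
At the trivalent node of $E_6$, the recursion gives $c_{44}(t)=1,2,3,3,2,1$ for
$t=1,3,\dots,11$. Thus
\[
d_{4,4}(z)=(z-q^2)(z-q^4)^2(z-q^6)^3(z-q^8)^3(z-q^{10})^2(z-q^{12}),
\]
and the corresponding denominator of $E_6^{(2)}$ is $d_{4,4}(z)d_{4,4}(-z)$. These are the two
formulas proved in the addendum to \cite{OS19}.
\end{example}

\section{Quiver Hecke algebras and Schur--Weyl duality}\label{sec:KLR}

In this section, we state the general results on quiver Hecke algebras that we use. Let
$R^\Delta$ be a symmetric quiver Hecke algebra of type $\Delta$, and let
$R^\Delta\text{-gmod}$ be its category of finite dimensional graded modules, with convolution
product $\circ$. We ignore grading shifts.

Keep the reduced word of Section \ref{sec:AR}. Let $1\le k<l\le N$, and suppose that
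$\gamma=\beta_k+\beta_l$ is a root. The pair $(\beta_k,\beta_l)$ is \emph{minimal} if $\gamma$
is not a sum of two or more roots that lie strictly between $\beta_k$ and $\beta_l$ for every
word in $[\cQ]$. The minimal pairs of \cite{BKM14,OS19} have this property.

\begin{theorem}[\cite{McN15,Kat14,BKM14}]\label{thm:PBW}
There are simple modules $S(\beta)$ for the positive roots $\beta$, one-dimensional when
$\beta$ is simple, with the following properties.
\begin{enumerate}
\item For $\mm\in\Z_{\ge0}^N$, the module
$\vec S(\mm)=S(\beta_1)^{\circ m_1}\circ\dots\circ S(\beta_N)^{\circ m_N}$ has a simple
quotient $S(\mm)$ that embeds in the product taken in the reverse order. The $S(\mm)$ list the
simple modules without repetition.
\item Each nonsimple positive root $\gamma$ has a minimal pair $(\beta_k,\beta_l)$ with an exact
sequence
\[
0\to S(\gamma)\to S(\beta_k)\circ S(\beta_l)\to S(\beta_l)\circ S(\beta_k)\to S(\gamma)\to0 .
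\]
\end{enumerate}
\end{theorem}

The Grothendieck ring of $R^\Delta\text{-gmod}$ is the dual integral form
$U^-_{\mathbb A}(\mathsf g)^\vee$ \cite{KL09,Rou08}. Up to shifts, the simple modules give its
upper global basis \cite{VV11,Rou12}, and the $\vec S(\mm)$ give the dual PBW basis
\cite{McN15,Kat14}.

\begin{theorem}[\cite{KKK18}]\label{thm:KKK}
Let $(L_\imath)_{\imath\in\Delta}$ be fundamental modules. Suppose that, for $\imath\ne\jmath$,
the number $\oo(L_\imath,L_\jmath)+\oo(L_\jmath,L_\imath)$ is $1$ if $\imath\sim\jmath$ and $0$
otherwise. Then there is an exact monoidal functor
$\cF\colon R^\Delta\text{\rm-gmod}\to\mathcal C_\g$ with $\cF(S(\alpha_\imath))=L_\imath$.
\end{theorem}

\section{The categories $\mathscr C_\cQ$ and Langlands duality}\label{sec:app}

In this section, we treat all types at once. Let $\g$ be untwisted, or of type $E_6^{(2)}$,
$D_4^{(2)}$ or $D_4^{(3)}$. In the untwisted case put $V_k=V_{\bar\imath_k,p_k}$. In the twisted
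case take $[\cQ]$ adapted of type $E_6$ or $D_4$, put $V_k=V^{(\nu)}_{\imath_k,p_k}$, and
identify monomials through $\pi$. By \S\ref{ssec:twisted}, the $q$-characters and pole orders
of the $V_k$ are then the same as in the untwisted case.

For $1\le k\le N$ we also write $V(\beta_k)=V_k$. Let $\mathscr C_\cQ$ be the smallest full
monoidal subcategory of $\mathcal C_\g$ that contains $V_1,\dots,V_N$ and is closed under
subquotients and extensions. These are the categories $\mathcal C_Q^{(t)}$,
$\mathscr C^{(1)}_{\mathscr Q}$ and $\mathscr C^{(1)}_{\mathfrak Q}$ of \cite{OS19}.

\subsection{Poles and roots}

\begin{proposition}\label{prop:poles}
Let $k,l\in\Z$ and $n=\oo(V_l,V_k)$.
\begin{enumerate}
\item If $n>0$, then $l-N\le k<l$, and $n\beta_k+\beta_l$ is a sum of roots $\beta_t$ with
$k<t<l$.
\item If $l-N<k<l$, then $n\ge-(\beta_k,\beta_l)$.
\end{enumerate}
\end{proposition}

\begin{proof}
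For $V_l$, equation \eqref{eq:c} reads $Y_{l-N}Y_l=\prod_tA_t^{c_t}$. As in the proof of Lemma
\ref{lem:support}, $c_t=0$ unless $l-N\le t<t^+\le l$. By \eqref{eq:bound}, the monomials of
$\chi_q(V_l)$ have the form $Y_l\prod A_t^{-v_t}$ with $0\le v_t\le c_t$. By \eqref{eq:max},
$n$ is the maximum of $v_k-v_{k^-}$ over these monomials.

If $n>0$, then $c_k>0$, so $l-N\le k<l$. Lemma \ref{lem:dominant} gives a dominant monomial
$Y_k^nY_l\prod A_t^{-v_t}$ with $v_k=n$, and Lemma \ref{lem:support} completes (1). For (2),
take the monomial with $v_t=c_t$ and apply Lemma \ref{lem:roots}.
\end{proof}

\begin{corollary}\label{cor:datum}
The modules $V(\alpha_\imath)$ satisfy the hypothesis of Theorem \ref{thm:KKK}.
\end{corollary}

\begin{proof}
Let $\alpha_\imath=\beta_k$ and $\alpha_\jmath=\beta_l$ with $1\le k<l\le N$. Then
$\oo(V_k,V_l)=0$. If $n=\oo(V_l,V_k)>0$, then $n\alpha_\imath+\alpha_\jmath$ is a sum of
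positive roots other than $\alpha_\imath$ and $\alpha_\jmath$. The only candidate is
$\alpha_\imath+\alpha_\jmath$, so $\imath\sim\jmath$ and $n=1$. Conversely, if
$\imath\sim\jmath$, then $n\geq1$ by Proposition \ref{prop:poles}(2).
\end{proof}

\begin{corollary}\label{cor:minimal}
If $(\beta_k,\beta_l)$ is a minimal pair of $\gamma$, then $\rr_{V_l,V_k}$ is not injective and
its image is $V(\gamma)$.
\end{corollary}

\begin{proof}
Since $(\beta_k,\beta_l)=-1$, we have $\oo(V_l,V_k)>0$, so $\rr_{V_l,V_k}$ kills the highest
weight line. By (R2) its image is a simple module $L(M)$. Here $M=Y_kY_l\prod A_t^{-v_t}$ is
dominant and the $v_t$ are not all zero. Lemma \ref{lem:support} shows that $M$ encodes a
decomposition of $\gamma$ into roots strictly between $\beta_k$ and $\beta_l$. This holds for
every word in $[\cQ]$. By minimality, the decomposition consists of $\gamma$ alone.
\end{proof}

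\subsection{The duality functors}
Let $\cF_\cQ$ be the exact monoidal functor given by Corollary \ref{cor:datum} and Theorem
\ref{thm:KKK}. Put $\vec V(\mm)=V_1^{\otimes m_1}\otimes\dots\otimes V_N^{\otimes m_N}$ and
$L(\mm)=L(Y_1^{m_1}\cdots Y_N^{m_N})$.

\begin{theorem}\label{thm:main}
\hfill
\begin{enumerate}
\item $\cF_\cQ(S(\gamma))\simeq V(\gamma)$ for every positive root $\gamma$.
\item $\cF_\cQ(S(\mm))\simeq L(\mm)$ for every $\mm$. The functor takes values in
$\mathscr C_\cQ$ and induces a bijection between the simple modules of $R^\Delta$, up to shift,
and those of $\mathscr C_\cQ$.
\item $\cF_\cQ$ induces a ring isomorphism
$U^-_{\mathbb A}(\mathsf g)^\vee|_{q=1}\simeq[\mathscr C_\cQ]$. It sends the upper global basis
to the classes of simple modules, and the dual PBW basis of $[\cQ]$ to the classes of the
$\vec V(\mm)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We use induction on the height of $\gamma$, the simple roots being given. Put
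$K=\cF_\cQ(S(\gamma))$. Theorem \ref{thm:PBW}(2) yields an exact sequence
\[
0\to K\to V_k\otimes V_l\to V_l\otimes V_k\to K\to0 .
\]
By (R2) and Corollary \ref{cor:minimal}, every nonzero homomorphism
$V_l\otimes V_k\to V_k\otimes V_l$ is noninjective and has image $V(\gamma)$. So the middle
arrow is not invertible, and $K\ne0$. The composite
$V_l\otimes V_k\twoheadrightarrow K\hookrightarrow V_k\otimes V_l$ is then such a homomorphism,
whence $K\simeq V(\gamma)$.

(2) By (1), $Z=\cF_\cQ(S(\mm))$ is a quotient of $\vec V(\mm)$ and a submodule of the reverse
product. Proposition \ref{prop:poles}(1) gives $\oo(V_k,V_l)=0$ for $k\le l$, so (R1) applies.
Every nonzero submodule of $Z$ therefore contains the highest weight line, which generates $Z$.
Thus $Z$ is $0$ or $L(\mm)$.

Now $L(\mm)$ is a composition factor of $\vec V(\mm)=\cF_\cQ(\vec S(\mm))$. By exactness it
equals $\cF_\cQ(S(\mm'))$ for some $\mm'$, and necessarily $\mm'=\mm$. Each $L(\mm)$ lies in
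$\mathscr C_\cQ$, being a quotient of $\vec V(\mm)$. Conversely, $\cF_\cQ$ is exact and
monoidal, so the modules whose composition factors are among the $L(\mm)$ are closed under
tensor products. Hence they form all of $\mathscr C_\cQ$.

(3) This follows from (1), (2) and the description of the Grothendieck ring in Section
\ref{sec:KLR}.
\end{proof}

\begin{corollary}\label{cor:rings}
For any choice of classes, the rings $[\mathscr C_\cQ]$ of types $E_6^{(1)}$, $E_6^{(2)}$,
$F_4^{(1)}$ are isomorphic by maps that are bijective on simple classes. The same holds for
$D_4^{(1)}$, $D_4^{(2)}$, $D_4^{(3)}$, $C_3^{(1)}$, $G_2^{(1)}$. For a fixed adapted class, the
isomorphisms among the untwisted simply-laced type and its twisted forms preserve dimensions.
\end{corollary}

\begin{proof}
Compose the isomorphisms of Theorem \ref{thm:main}(3) for $\Delta=E_6$ or $D_4$. Dimension is a
ring homomorphism, the $[V_k]$ generate the ring, and $\pi$ preserves $\dim V_k$.
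\end{proof}

\subsection{Dorey's rule}

\begin{corollary}\label{cor:dorey}
\hfill
\begin{enumerate}
\item For a minimal pair $(\beta_k,\beta_l)$ of $\gamma$, there is a surjection
$V(\beta_l)\otimes V(\beta_k)\to V(\gamma)$. In types $E_6^{(2)}$ and $D_4^{(3)}$, this holds
for every pair $k<l$ with $\beta_k+\beta_l=\gamma$.
\item Conversely, let $V,V',V''$ be fundamental with
$\operatorname{Hom}(V\otimes V',V'')\ne0$. Then this space has dimension one. After a common
spectral shift, $(V,V',V'')=(V(\beta_l),V(\beta_k),V(\beta_k+\beta_l))$ for some class and
some $k<l$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The first claim is Corollary \ref{cor:minimal}. For the second, let $S$ be a simple
quotient of $S(\beta_l)\circ S(\beta_k)$. By Theorem \ref{thm:main} and (R2), $\cF_\cQ(S)$ is
the head of $V_l\otimes V_k$, for the untwisted and the twisted functor alike. The previously
known rule in untwisted simply-laced types \cite{CP96,Oh19} says that this head is $V(\gamma)$.
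So $S\simeq S(\gamma)$, and the twisted case follows.

(2) By (R2), $V''$ is the simple head of $V\otimes V'$ and the image of $\rr_{V,V'}$. Its
highest weight is fundamental, so $\rr_{V,V'}$ kills the highest weight line and
$\oo(V,V')>0$. Shift so that $V=V_l$. Only the $A_t$ occur in $\chi_q(V_l)$, so Theorem
\ref{thm:pole} forces $V'=V_k$ for some $k$. Then $l-N\le k<l$ by Proposition \ref{prop:poles}.
Lemma \ref{lem:support} gives $V''=V_t$ with $k<t<l$ and $\beta_t=\beta_k+\beta_l$. This
excludes $k=l-N$, and we conclude by Proposition \ref{prop:Q}(3).
\end{proof}

\begin{remark}\label{rem:G2}
The pair in (2) cannot always be chosen minimal. In type $G_2^{(1)}$ we have
$\oo(V_{1,0},V_{1,8})=1$. So the head of $V_{1,0}\otimes V_{1,8}$ has a dominant highest
monomial $Y_{1,0}Y_{1,8}\prod A_{k,t}^{-v_{k,t}}$ with $v\ne0$. By \eqref{eq:extreme} and
parity, only $A_{1,3},A_{1,5},A_{2,2},A_{2,4},A_{2,6}$ can occur. Dominance gives
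$v_{1,5}\le v_{2,2}\le v_{1,3}\le v_{2,6}\le v_{1,5}\le1$, and leaves the two possibilities
$Y_{1,4}$ and $Y_{2,3}Y_{2,5}$.

The second would put $Y_{1,0}(A_{1,3}A_{1,5}A_{2,2}A_{2,6})^{-1}$ in $\chi_q(V_{1,0})$. Lemma
\ref{lem:moves}(1), applied at $Y_{1,8}$, $Y_{2,7}$ and $Y_{1,6}$ in turn, would then produce
$Y_{1,0}A_{2,2}^{-1}$. This is impossible, since $\varpi_1-\alpha_2$ is not a weight. Hence
there is a surjection $V_{1,0}\otimes V_{1,8}\to V_{1,4}$. However, Lemma \ref{lem:support}
applied to $Y_{2,3}Y_{2,5}$ shows that the corresponding pair of roots is not minimal for any
class.
\end{remark}

\begin{thebibliography}{KKOP24b}

\bibitem[AK97]{AK97} T. Akasaka and M. Kashiwara, \emph{Finite-dimensional representations of
quantum affine algebras}, Publ. RIMS 33 (1997).

\bibitem[BKM14]{BKM14} J. Brundan, A. Kleshchev and P. J. McNamara, \emph{Homological
properties of finite-type Khovanov--Lauda--Rouquier algebras}, Duke Math. J. 163 (2014).

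\bibitem[CFM26]{CFM26} P. Cao, R. Fujita and K. Murakami, \emph{Partial $F$-invariants and
cluster categorifications}, arXiv:2609.08781.

\bibitem[Cha02]{Cha02} V. Chari, \emph{Braid group actions and tensor products}, IMRN (2002).

\bibitem[CP96]{CP96} V. Chari and A. Pressley, \emph{Yangians, integrable quantum systems and
Dorey's rule}, Comm. Math. Phys. 181 (1996).

\bibitem[Dam98]{Dam98} I. Damiani, \emph{La $R$-matrice pour les alg\`ebres quantiques de type
affine non tordu}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).

\bibitem[Dam00]{Dam00} I. Damiani, \emph{The $R$-matrix for (twisted) affine quantum algebras},
Representations and Quantizations (Shanghai, 1998), 2000; arXiv:1111.4085.

\bibitem[FH11]{FH11} E. Frenkel and D. Hernandez, \emph{Langlands duality for
finite-dimensional representations of quantum affine algebras}, Lett. Math. Phys. 96 (2011).

\bibitem[FM01]{FM01} E. Frenkel and E. Mukhin, \emph{Combinatorics of $q$-characters of
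finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. 216 (2001).

\bibitem[FR99]{FR99} E. Frenkel and N. Reshetikhin, \emph{The $q$-characters of representations
of quantum affine algebras and deformations of $\mathcal W$-algebras}, Contemp. Math. 248 (1999).

\bibitem[Fuj20]{Fuj20} R. Fujita, \emph{Geometric realization of Dynkin quiver type quantum
affine Schur--Weyl duality}, IMRN (2020).

\bibitem[Fuj22]{Fuj22} R. Fujita, \emph{Graded quiver varieties and singularities of normalized
$R$-matrices for fundamental modules}, Selecta Math. 28 (2022).

\bibitem[FO21]{FO21} R. Fujita and S.-j. Oh, \emph{Q-data and representation theory of
untwisted quantum affine algebras}, Comm. Math. Phys. 384 (2021).

\bibitem[Her10]{Her10} D. Hernandez, \emph{Kirillov--Reshetikhin conjecture: the general case},
IMRN (2010).

\bibitem[HL15]{HL15} D. Hernandez and B. Leclerc, \emph{Quantum Grothendieck rings and derived
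Hall algebras}, J. Reine Angew. Math. 701 (2015).

\bibitem[KKK15]{KKK15} S.-J. Kang, M. Kashiwara and M. Kim, \emph{Symmetric quiver Hecke
algebras and $R$-matrices of quantum affine algebras, II}, Duke Math. J. 164 (2015).

\bibitem[KKK18]{KKK18} S.-J. Kang, M. Kashiwara and M. Kim, \emph{Symmetric quiver Hecke
algebras and $R$-matrices of quantum affine algebras}, Invent. Math. 211 (2018).

\bibitem[KKKO15]{KKKO15} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Simplicity of
heads and socles of tensor products}, Compos. Math. 151 (2015).

\bibitem[KKKO16]{KKKO16} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Symmetric quiver
Hecke algebras and $R$-matrices of quantum affine algebras IV}, Selecta Math. 22 (2016).

\bibitem[Kas02]{Kas02} M. Kashiwara, \emph{On level-zero representations of quantized affine
algebras}, Duke Math. J. 112 (2002).

\bibitem[KKOP20]{KKOP20} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Monoidal
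categorification and quantum affine algebras}, Compos. Math. 156 (2020).

\bibitem[KKOP24a]{KKOP24a} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{PBW theory for
quantum affine algebras}, J. Eur. Math. Soc. 26 (2024).

\bibitem[KKOP24b]{KKOP24b} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Monoidal
categorification and quantum affine algebras II}, Invent. Math. 236 (2024).

\bibitem[KO19]{KO19} M. Kashiwara and S.-j. Oh, \emph{Categorical relations between Langlands
dual quantum affine algebras: doubly laced types}, J. Algebraic Combin. 49 (2019).

\bibitem[Kat14]{Kat14} S. Kato, \emph{Poincar\'e--Birkhoff--Witt bases and
Khovanov--Lauda--Rouquier algebras}, Duke Math. J. 163 (2014).

\bibitem[KL09]{KL09} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to
categorification of quantum groups I}, Represent. Theory 13 (2009).

\bibitem[McN15]{McN15} P. J. McNamara, \emph{KLR algebras associated to Dynkin diagrams I: finite
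type}, J. Reine Angew. Math. 707 (2015).

\bibitem[Nao21]{Nao21} K. Naoi, \emph{Equivalence between module categories over quiver Hecke
algebras and Hernandez--Leclerc's categories in general types}, Adv. Math. 389 (2021).

\bibitem[Oh19]{Oh19} S.-j. Oh, \emph{Auslander--Reiten quiver and representation theories
related to KLR-type Schur--Weyl duality}, Math. Z. 291 (2019).

\bibitem[OS19]{OS19} S.-j. Oh and T. Scrimshaw, \emph{Categorical relations between Langlands
dual quantum affine algebras: exceptional cases}, Comm. Math. Phys. 368 (2019). We refer to the
arXiv version, which includes the addendum.

\bibitem[OSu19]{OSu19} S.-j. Oh and U. R. Suh, \emph{Twisted and folded Auslander--Reiten
quivers and applications to the representation theory of quantum affine algebras}, J. Algebra
535 (2019).

\bibitem[Rou08]{Rou08} R. Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem[Rou12]{Rou12} R. Rouquier, \emph{Quiver Hecke algebras and 2-Lie algebras}, Algebra
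Colloq. 19 (2012).

\bibitem[VV11]{VV11} M. Varagnolo and E. Vasserot, \emph{Canonical bases and KLR-algebras},
J. Reine Angew. Math. 659 (2011).

\end{thebibliography}

\end{document}
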